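\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
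\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Alternating characteristic quotients of $F_2$]{Alternating characteristic quotients of the free group of rank 2 along an arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is an integer $c$ such that the alternating group $A_n$ is a characteristic quotient of the free group $F_2$ for every odd multiple $n$ of $c$. Thus Hanany's conjecture, that all large alternating groups are such quotients, holds along an arithmetic progression. Given $K$, the progression can be chosen so that $A_n$ arises from at least $n^K$ characteristic subgroups. The quotients come from actions of the braid group $B_4$ on sets of differentials with prescribed residues and periods on the curves $y^4=f(x)$, where $f$ is a quartic. The degree of such an action is a quartic form in the residues, and the number of residues can be as large as we please, so the circle method applies.
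\end{abstract}

\maketitle

\section{Introduction}

Let $F_d$ be the free group of rank $d$ and let $S$ be a finite simple group. The group $\Aut(F_d)$ permutes the normal subgroups $N$ with $F_d/N\cong S$. If this action has a fixed point, we call $S$ a \emph{characteristic quotient} of $F_d$. For $d\ge3$, Wiegold's conjecture predicts that the action is transitive, and its ``baby'' version \cite{Lub11} predicts that there is no fixed point; see \cite{Han26} for recent progress. Chen, Lubotzky and Tiep found that rank $2$ behaves differently.

\begin{thm}[\cite{CLT}]\label{thm_clt}
The groups $\PSL_3(\bF_q)$ and $\PSU_3(\bF_q)$ are characteristic quotients of $F_2$ for all prime powers $q\ge7$.
\end{thm}

Their proof combines the Burau representation with the relation between $\Aut(F_2)$ and the braid group $B_4$ discovered in \cite{DFG82}. They asked for examples of unbounded Lie rank, and whether any alternating group occurs. Hanany \cite{Han25} answered both questions. He obtained infinitely many alternating groups from actions of $B_4$ on quadruples in $\PSL_2(\bF_p)$, along a sequence of degrees of at most polynomial growth, and he proposed the following.

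\begin{conj}[Hanany {\cite[Conjecture 1.4]{Han25}}]\label{conj_hanany}
Every sufficiently large alternating group is a characteristic quotient of $F_2$.
\end{conj}

Our main result proves this along an arithmetic progression, with many kernels in each degree.

\begin{thm}[see \S\ref{section_birch}]\label{thm_main}
For every $K\ge0$ there is an integer $c\ge1$ with the following property. For every odd multiple $n$ of $c$, the group $F_2$ has at least $n^K$ characteristic subgroups $N$ with $F_2/N\cong A_n$.
\end{thm}

In particular, the set of $n$ for which $A_n$ is a characteristic quotient of $F_2$ has bounded gaps and positive lower density. To our knowledge neither fact was known. We do not prove Conjecture \ref{conj_hanany} in full: all the degrees that we construct are divisible by $12$ (Remark \ref{remark_12}). We also do not compute $c$.

Theorem \ref{thm_main} is deduced from a family of quotients with many integer parameters. For $r=(r_1,\dots,r_k)$ put
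\[
Q(r):=2\Big(\sum_j r_j^2\Big)^2-\sum_j r_j^4=\sum_j r_j^4+4\sum_{j<l}r_j^2r_l^2 .
\]
Call $r\in\bZ^k$ \emph{admissible} if $\gcd(r_1,\dots,r_k)=1$ and $\sum_j r_j$ is odd.

\begin{thm}[see \S\ref{ss_proof_family}]\label{thm_family}
Let $k\ge5$ with $k\equiv1\pmod 4$. There are an integer $c_0\ge1$ and a nonempty open cone $\cK\subset\bR^k$ such that all but finitely many admissible $r\in\cK$ give rise to a characteristic subgroup $N_r\le F_2$ with
\[
F_2/N_r\cong A_n,\qquad n=c_0\,Q(r).
\]
The fibers of the map $r\mapsto N_r$ have bounded size.
\end{thm}

Like \cite{CLT} and \cite{Han25}, we work with $B_4$. By the parabolic case of the theory of Deligne and Mostow \cite{DM86}, the space of four points in $\bC$ modulo affine maps is $J^\circ/G$. Here $G$ is a finite group acting on an abelian surface $J$, and $J^\circ$ is the complement of finitely many elliptic curves. The identification is given by the periods of $dx/y$ on the curve $y^4=f(x)$. We replace $dx/y$ by differentials which have $k$ orbits of simple poles, with residues proportional to $r_1,\dots,r_k$, and which vanish only above the roots of $f$. However large $k$ is, these differentials form a surface. Because the $r_j$ are integers, their periods define a map from this surface to $J$. We show that it is a finite covering over $J^\circ$, of degree proportional to $Q(r)$, and that its monodromy is alternating or symmetric. Birch's theorem \cite{Bir62} then supplies the values of $Q$.

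Several ingredients have antecedents. Spaces of differentials with fixed residues were studied by D.~Chen, Gendron, Prado and Tahar \cite{CGPT24,CGPT25}. The factors $4e_\lambda-1$ in \S\ref{ss_degree} are the analogues of the factorials in the count of zero-dimensional fibers in \cite{CGPT25}. Lemma \ref{lemma_periods} is a case of the familiar period coordinates \cite{DM86,BCGGM19}. Recognizing an alternating group from primitivity and an element of small support is also the strategy of \cite{MP18,Han25}. For that step we use a theorem of Liebeck and Saxl \cite{LS91}, which depends on the classification of finite simple groups.

\subsection*{Organization of the paper}
In \S\ref{section_braid} we reduce the problem to permutation actions of $B_4$ and describe $J$. In \S\ref{section_residues} we construct the coverings and compute their degrees. In \S\ref{section_monodromy} we determine their monodromy and prove Theorem \ref{thm_family}. In \S\ref{section_birch} we deduce Theorem \ref{thm_main}.

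\section{The braid group $B_4$ and an abelian surface}\label{section_braid}

\subsection{From $B_4$-sets to characteristic quotients}
Let $\sigma_1,\sigma_2,\sigma_3$ be the standard generators of $B_4$, and put $\sx:=\sigma_1\sigma_3^{-1}$ and $\sy:=\sigma_2\sx\sigma_2^{-1}$. By \cite{DFG82} (see \cite[\S2.2]{CLT}), $F:=\langle\sx,\sy\rangle$ is a normal subgroup of $B_4$ which is free of rank $2$. Conjugation maps $B_4$ onto $\Aut^+(F)$, the group of automorphisms of determinant $1$ on $F^{\mathrm{ab}}$.

Let $\iota$ be the automorphism $\sigma_j\mapsto\sigma_j^{-1}$ of $B_4$. As noted in \cite[\S3]{Han25}, $\iota(\sx)=\sx^{-1}$ and $\iota(\sy)=\sx^{-1}\sy\sx^{-1}$. So $\iota$ restricts to an automorphism of $F$ of determinant $-1$. Finally, put $\beta:=(\sigma_1\sigma_2\sigma_3)^2$.

\begin{lemma}\label{lemma_reduction}
Let $B_4$ act on a set $\Omega$ of size $n\ge7$, with image containing $A_n$. Suppose that $\beta$ acts nontrivially and that $\Omega$ is isomorphic to its twist by $\iota$. Then $N:=\ker(F\to\Sym\Omega)$ is characteristic in $F$, and $F/N\cong A_n$. The subgroup $N$ determines the $B_4$-set $\Omega$ up to isomorphism.
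\end{lemma}

\begin{proof}
The subgroup $N$ is stable under $B_4$ and $\iota$, so it is characteristic. If $F$ acted trivially, then $\sigma_1$ and $\sigma_3$ would act alike. Then $\beta$ would act as $(\sigma_1\sigma_2\sigma_1)^2$, which commutes with $\sigma_1$ and $\sigma_2$. This is impossible, since $A_n$ has trivial centralizer in $S_n$. As $F$ is normal, its image contains $A_n$. The $\sigma_j$ are conjugate, so $\sx$ and $\sy$ are even and the image equals $A_n$.

Since $\Aut(A_n)=S_n$, the kernel $N$ determines $\Omega$ as an $F$-set. The extension of the action to $B_4$ is unique, again because the centralizer of $A_n$ is trivial.
\end{proof}

\subsection{Quartic curves and their periods}
Let $\cS$ be the space of binary quartic forms with four distinct roots in $\bP^1$. For $f\in\cS$ put
\[
C_f:=\{v\in\bC^2 : f(v)=1\}.
\]
This is a connected cyclic cover of the complement of the roots, with deck transformation $\tau(v)=iv$. Adding one point above each root gives a smooth plane quartic $\ol C_f$. (These curves form the family studied in \cite{HS08}.) Let $i$ act as $\tau$, and define
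\[
H_f:=H_1(\ol C_f,\bZ)/(\tau^2+1),\qquad J_f:=\Hom_{\bZ[i]}(H_f,\bC/\bZ[i]).
\]

A figure eight around the ends of a simple arc joining two roots lifts to a closed loop on $C_f$. Its class in $H_f$ is defined up to a unit, and we call it a \emph{vanishing cycle}. The vanishing cycles of two consecutive arcs through three roots form a $\bZ[i]$-basis of $H_f$. Indeed, the complement in $\ol C_f$ of the point above the fourth root is the Milnor fiber of $x^3+y^4$, whose first homology is freely generated by these two loops over $\bZ[\tau]/(1+\tau+\tau^2+\tau^3)$.

For $p\in C_f$ consider the differential
\[
\eta_p:=\frac1{2\pi i}\,\frac{\det(v,dv)}{\det(p,v)}.
\]
In an affine coordinate, write $v=(x,1)/y$ with $y^4=f(x,1)$, and $p=(b,1)/y_p$. Then
\begin{equation}\label{eq_eta}
\eta_p=\frac1{2\pi i}\,\frac{y_p}{x-b}\,\frac{dx}{y}.
\end{equation}
We have $\tau^*\eta_p=i\eta_p$. The poles of $\eta_p$ on $\ol C_f$ are the points $i^mp$. They are simple, and the period around $i^mp$ is $i^m$. Hence the periods of $\eta_p$ modulo $\bZ[i]$ define a point $u(f,p)\in J_f$. Note that $u(f,-p)=-u(f,p)$.

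\subsection{Monodromy and uniformization}\label{ss_uniformization}
Let $\cC\subset\cS$ be the space of monic quartics, that is, those with $p_\infty:=(1,0)\in C_f$. Then $\pi_1(\cC)=B_4$, and this group surjects onto $\pi_1(\cS)$.

Fix a base point in $\cC$, with roots $a_1,\dots,a_4$. A local primitive of $\eta_{p_\infty}=-dx/(2\pi iy)$ is continued around $a_j$ by a rotation $g_j(z)=z_j+\zeta(z-z_j)$. Here $\zeta=\pm i$ depends on conventions of orientation. The periods over the vanishing cycles $\delta_1,\delta_2,\delta_3$ of the standard arcs are $w_j=(1-\zeta)(z_{j+1}-z_j)$. The product $g_1g_2g_3g_4$ is a translation by a unit, and for a suitable branch of $y$ this says that
\[
w_1+(1+\zeta)w_2+\zeta w_3=1 .
\]
The braid $\sigma_j$ replaces $(z_j,z_{j+1})$ by $(g_j(z_{j+1}),z_j)$. So the three generators act on $(w_1,w_2)$ by
\begin{align*}
S_1(w_1,w_2)&=(-\zeta w_1,\ w_1+w_2),\\
S_2(w_1,w_2)&=(w_1+\zeta w_2,\ -\zeta w_2),\\
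S_3(w_1,w_2)&=(w_1,\ 1-w_1-\zeta w_2).
\end{align*}
The group $G:=\langle S_1,S_2\rangle$ is finite, since it is a quotient of the group $B_3/\langle\!\langle\sigma_1^4\rangle\!\rangle$ of order $96$ \cite{Cox59}. One checks that $(S_1S_2)^3=-\zeta$, and that $S_3$ is $-\zeta S_1^{-1}$ followed by translation by $(0,1)$. The $G$-orbit of $(0,1)$ spans $\bZ[i]^2$, so the monodromy group is
\[
\Lambda:=\langle S_1,S_2,S_3\rangle=\bZ[i]^2\rtimes G .
\]

A \emph{marking} of $f\in\cS$ is a basis of $H_f$ obtained by transporting $(\delta_1,\delta_2)$ along a path in $\cS$. The markings form a principal $G$-covering of $\cS$. A marking identifies $J_f$ with
\[
J:=(\bC/\bZ[i])^2 .
\]
A \emph{mirror} is a $G$-translate of the elliptic curve $\{w_1=0\}\subset J$. Equivalently, it is the annihilator of a vanishing cycle. Mirrors are subgroups of $J$ with self-intersection $0$, and distinct mirrors have positive intersection number. The curve $\{w_2=0\}$ is also a mirror, so the only point on all mirrors is $0$. Let $J^\circ$ be the complement of the mirrors.

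The group $\GL_2(\bC)$ acts on pairs $(f,p)$ with $p\in C_f$. Move $p$ to $p_\infty$ and write $f(x,1)$, after a translation, as $x^4+I_2x^2+I_3x+I_4$. This identifies the set of orbits with the complement of the discriminant curve in the weighted projective plane $M:=\bP(2,3,4)$.

\begin{prop}\label{prop_uniformization}\leavevmode
\begin{enumerate}
\item The stabilizer of $f$ in $\GL_2(\bC)$ acts faithfully on $H_f$. In particular, a marked quartic has no nontrivial automorphism.
\item The periods induce an isomorphism $M\cong J/G$, and $u$ identifies the space of marked pairs $(f,p)$ modulo $\GL_2(\bC)$ with $J^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Suppose $g$ fixes $f$ and acts trivially on $H_f$. Then it fixes the holomorphic differentials $\ell(v)\det(v,dv)$, where $\ell$ is a linear form. So $g$ is a scalar with $g^3=1$. Also $g^4=1$, and thus $g=1$.

(b) The weights $(\frac14,\frac14,\frac14,\frac14)$ have sum $1$, and $1-\frac14-\frac14$ is the reciprocal of an integer. We may therefore use the parabolic case of the Deligne--Mostow theorem \cite{DM86} (see also \cite{CHL05,Loo07}). It states that the period map, which is a local isomorphism on distinct quadruples, induces an isomorphism from the plane $\bP^2$ of ordered quadruples modulo affine maps onto the quotient of $\bC^2$ by the monodromy of the pure braid group. Dividing by the permutations of the roots gives $M\cong\bC^2/\Lambda=J/G$.

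Since $w_1\to0$ when $a_1$ and $a_2$ collide, the discriminant corresponds to the mirrors. By (a), marked pairs modulo $\GL_2(\bC)$ form a manifold, on which $u$ is a $G$-equivariant local isomorphism to $J^\circ$. It induces a bijection of the quotients by $G$, so it is surjective and generically injective. Hence it is an isomorphism.
\end{proof}

From now on $\theta$ denotes the pullback to $J$ of $\mathcal O_M(12)$. It is an ample $G$-invariant class.

\section{Differentials with prescribed residues}\label{section_residues}

\subsection{The surfaces $X_e(s)$}
Let $k\ge2$. Let $\cY$ be the space of tuples $(f,p_1,\dots,p_k)$ modulo $\GL_2(\bC)$, where $f\in\cS$ and the $p_j\in C_f$ are pairwise linearly independent. Normalizing $p_1=(1,0)$ and $p_2=(0,1)$ shows that $\cY$ is a smooth connected variety of dimension $k+1$, defined over $\bR$. Let $\cX\to\cY$ be the principal $G$-covering given by the markings of $f$. It is connected. We have $G$-equivariant morphisms
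\[
P_j:=u(f,p_j):\cX\to J^\circ,\qquad \Phi_r:=\sum_j r_jP_j:\cX\to J\quad(r\in\bZ^k).
\]
By Proposition \ref{prop_uniformization}, the map $(P_1,\dots,P_k):\cX\to J^k$ is injective.

Let $e=(e_1,\dots,e_4)$ be nonnegative integers with sum $k-1$, and order the roots $a_1,\dots,a_4$ of $f$. Write $p_j=(b_j,1)/y_j$, in a coordinate in which all $a_\lambda$ and $b_j$ are finite. By partial fractions there is a vector $s\in(\bC^\times)^k$, unique up to a scalar, such that for some constant $\gamma$
\begin{equation}\label{eq_partial}
\Psi(x):=\sum_{j}\frac{s_jy_j}{x-b_j}=\gamma\,\frac{\prod_\lambda(x-a_\lambda)^{e_\lambda}}{\prod_j(x-b_j)} .
\end{equation}
By \eqref{eq_eta}, this prescribes the divisor of
\[
\omega:=\sum_j s_j\eta_{p_j}=\frac{\Psi(x)\,dx}{2\pi i\,y},
\]
so it does not depend on the coordinate. Let $\rho_e$ be the map which sends a point of $\cX$, together with an ordering of the roots, to $[s]\in\bP^{k-1}$. Let $X_e(s)$ be its fiber over $[s]$.

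If the $e_\lambda$ are equal, the ordering is irrelevant, and we get a morphism $\rho:\cY\to\bP^{k-1}$. It extends to the smooth variety $\cY\cup\Delta$, where $\Delta$ is the divisor of tuples in which $f$ has one double root and two simple roots.

\begin{lemma}\label{lemma_periods}
The maps $\rho_e$ and $\rho|_\Delta$ are submersions. If $r\in\bZ^k$ has nonzero entries, then $\Phi_r$ is \'etale on $X_e(r)$.
\end{lemma}

\begin{proof}
View $\omega$ as a multivalued form $\gamma\prod_\alpha(x-x_\alpha)^{-\mu_\alpha}dx$ on $\bP^1$, with $\sum\mu_\alpha=2$. Each $\mu_\alpha$ is either $1$ or a noninteger. If there are $m$ points $x_\alpha$, then such forms modulo $\PGL_2(\bC)$ depend on $m-2$ parameters. This is also the dimension of $H^1(\bP^1\setminus\{x_\alpha\})$ with coefficients in the corresponding local system. We claim that the class of $\omega$ in this group is a local coordinate system.

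Suppose that a first order variation $\dot\omega$ is exact. Its primitive has moderate growth, so it is the contraction of $\omega$ with a rational vector field $\xi$. Comparing orders of vanishing shows that $\xi$ is regular everywhere and that $\xi(x_\alpha)=-\dot x_\alpha$. So the variation comes from $\PGL_2(\bC)$, which proves the claim.

The periods $s_j$ around the $k$ poles are independent linear forms on $H^1$, as the forms \eqref{eq_eta} show. This gives the first assertion. For $f\in\cS$, the periods over a basis of $H_f$ complete them to a coordinate system. When $s=r$, these two periods modulo $\bZ[i]$ are the coordinates of $\Phi_r$.
\end{proof}

\subsection{Degenerations}
Call $s\in\bC^k$ \emph{nonresonant} if $\sum_j\varepsilon_js_j\ne0$ for every nonzero $\varepsilon\in\{0,\pm1,\pm i\}^k$.

\begin{lemma}\label{lemma_escape}
Let $q_\nu\in X_e(s^{(\nu)})$ be a sequence with $s^{(\nu)}\to s$ in $\bC^k$. Suppose that either $h=k$ and $s$ is nonresonant, or $h=k-1$, $s_k=0$ and $(s_1,\dots,s_{k-1})$ is nonresonant. After passing to a subsequence, one of the following holds.
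\begin{enumerate}[label=(\roman*)]
\item The points $P_1(q_\nu),\dots,P_h(q_\nu)$ converge to points of a single mirror.
\item In suitable coordinates, $a_1,\dots,a_4,b_1,\dots,b_h$ converge to distinct points. If $h=k-1$, then $b_k$ has the same limit as a root $a_\lambda$ with $e_\lambda\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass to subsequences freely, omit the index $\nu$, and assume that (i) holds for no subsequence. Call a choice of coordinates \emph{good} if $f$ is monic, all $a_\lambda$ and $b_j$ have finite limits, and the roots have at least three distinct limits. Good coordinates exist, since three roots can be held fixed. We call the limits of the roots the \emph{limit roots}.

\emph{Step 1. In any good coordinates, some $b_j$ with $j\le h$ does not tend to a limit root.} Otherwise $y_j\to0$ for all $j\le h$. At least two limit roots are simple. By \eqref{eq_eta}, each $\eta_{p_j}$ with $j\le h$ tends to $0$ uniformly on a fixed figure eight around two simple limit roots. We may assume that the marking sends this vanishing cycle to a fixed vector. Then (i) holds, a contradiction.

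\emph{Step 2.} Fix good coordinates, and let $\Psi_\infty$ be the limit of $\Psi$. By the left side of \eqref{eq_partial}, $\Psi_\infty$ has only simple poles, and it is regular at the limit roots. Its residue at the limit of the $b_j$ from Step 1 is a nonzero multiple of $\sum\varepsilon_ls_l$, where the $\varepsilon_l$ are units and the sum is over all $b_l$ with that limit. By nonresonance, $\Psi_\infty\neq0$. So $\gamma$ has a finite nonzero limit.

The right side of \eqref{eq_partial} now shows two things. First, those $b_l$ which do not tend to limit roots have distinct limits, and for them $s_l\neq0$. Second, each limit root $\alpha$ satisfies
\begin{equation}\label{eq_count}
\#\{l: b_l\to\alpha\}\le\sum_{a_\lambda\to\alpha}e_\lambda .
\end{equation}

\emph{Step 3. There is no $j\le h$ such that $b_j$ tends to a limit root $\alpha$ and the distances $|b_j-a_\lambda|$, for $a_\lambda\to\alpha$, are comparable to one another.} Suppose there is, and let $\varrho\to0$ be one of these distances. For a suitable small $\epsilon>0$, the circle $|x-b_j|=\epsilon\varrho$ encloses no root and stays at distance $\gg\varrho$ from all roots and all $b_l$. On this circle $\Psi$ is bounded, by \eqref{eq_partial} and \eqref{eq_count}. Also $|y|\gg\varrho^{1/2}$, because at most two roots tend to $\alpha$. So the integral of $\omega$ over a lift of the circle is $O(\varrho^{1/2})$. But this integral is $\sum\varepsilon_ls_l^{(\nu)}$, summed over the enclosed $b_l$, with units $\varepsilon_l$. This contradicts nonresonance.

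\emph{Step 4.} Suppose that two roots, say $a_1$ and $a_2$, have the same limit. The coordinate $(x-a_1)/(a_2-a_1)$, followed by a fixed M\"obius transformation, gives good coordinates again. Step 1 in these coordinates yields $j\le h$ with $|b_j-a_1|\asymp|b_j-a_2|\asymp|a_1-a_2|$, contrary to Step 3. So the roots have distinct limits. By Step 3, no $b_j$ with $j\le h$ tends to a limit root. The rest of (ii) follows from Step 2.
\end{proof}

If $h=k$, then (ii) implies that a subsequence of $q_\nu$ converges. Since mirrors are subgroups, we conclude that for every $r\in\bZ^k$ the map
\begin{equation}\label{eq_proper}
(\rho_e,\Phi_r)\ \text{ is proper over }\ \{[s]: s\text{ nonresonant}\}\times J^\circ .
\end{equation}

\subsection{The degree}\label{ss_degree}

\begin{prop}\label{prop_degree}
There is a constant $c_e>0$ such that $\Phi_r:X_e(s)\to J$ has degree $c_e\,Q(r)$ for all nonresonant $s$ and all $r\in\bZ^k$.
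\end{prop}

\begin{proof}
The map in \eqref{eq_proper} is a proper holomorphic map between manifolds of equal dimension, with connected target, and $\rho_e$ is a submersion. So the degree $d_e(r)$ of $\Phi_r$ on $X_e(s)$ does not depend on $s$.

On a smooth compactification of $X_e(s)$ we have $d_e(r)=(\Phi_r^*\theta)^2/\theta^2$. By the theorem of the cube, $\Phi_r^*\theta$ is quadratic in $r$, so $d_e$ is a quartic form. Replacing $p_j$ by $-p_j$ changes the signs of $s_j$ and $P_j$, and the $p_j$ may be permuted. So $d_e$ is symmetric, and even in each variable. Therefore
\[
d_e(r)=a\sum_jr_j^4+b\sum_{j<l}r_j^2r_l^2
\]
for constants $a,b$. We show by induction on $k$ that $b=4a>0$.

\emph{The case $k=2$.} We may take $e=(1,0,0,0)$. We forget the order of the last three roots, which divides the degree by $6$. With $p_1=(1,0)$ and $p_2=(0,1)$, we have
\[
f=x^4+t_1x^3z+t_2x^2z^2+t_3xz^3+z^4,
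\]
and \eqref{eq_partial} says that $f(s_2,s_1)=0$. This linear condition defines an affine plane $\Pi$. By nonresonance, no $f\in\Pi$ has a quadruple root. So the pairs $(f,p_1)$ and $(f,p_2)$ define morphisms $m_1,m_2:\Pi\to M$. Let $\ol\Pi$ be a normal projective compactification to which both extend.

When $f$ tends to infinity in $\Pi$, at least one root tends to $[p_1]$, at least one tends to $[p_2]$, and one stays at $[s_2:s_1]$. Hence $m_1$ and $m_2$ map $\ol\Pi\setminus\Pi$ into the discriminant. Moreover, for some $j$, exactly one root tends to $[p_j]$. Then $m_j$ tends to the point of $M$ representing a triple root, at which $I_2\ne0$.

We compute the intersection numbers of $L_j:=m_j^*\mathcal O(12)$ using the sections $I_2^6$ and $I_3^4$. We have
\[
m_1^*I_2=t_2-\tfrac38t_1^2,\qquad m_2^*I_2=t_2-\tfrac38t_3^2,\qquad m_1^*I_3=t_3-\tfrac12t_1t_2+\tfrac18t_1^3 .
\]
The equations $m_1^*I_2=m_2^*I_2=0$ define two conics in $\Pi$ with four common points, counted with multiplicity. The equations $m_1^*I_2=m_1^*I_3=0$ reduce on $\Pi$ to a cubic in $t_1$. By the previous paragraph, neither system has a solution on $\ol\Pi\setminus\Pi$. Therefore
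\[
L_1L_2=6\cdot6\cdot4=144,\qquad L_1^2=L_2^2=6\cdot4\cdot3=72 .
\]

Let $\ol X$ be the normalization of $\ol\Pi$ in the covering given by the markings. The maps $P_1,P_2$ extend to $\ol X$, because $J\to M$ is finite. Put $\theta_j:=P_j^*\theta$ and $\kappa:=(P_1+P_2)^*\theta-\theta_1-\theta_2$. These classes are $G$-invariant, so a multiple of each is pulled back from $\ol\Pi$. As $\Pi$ has trivial Picard group, this multiple is represented by a divisor lying over $\ol\Pi\setminus\Pi$. On each curve over $\ol\Pi\setminus\Pi$ one of $P_1,P_2$ is constant, so $\kappa$ has degree $0$ there. Hence $\kappa^2=\kappa\theta_1=\kappa\theta_2=0$. Consequently
\[
(\Phi_r^*\theta)^2=(r_1^2\theta_1+r_2^2\theta_2+r_1r_2\kappa)^2=|G|\,(r_1^2L_1+r_2^2L_2)^2=72\,|G|\,Q(r).
\]

\emph{The case $k\ge3$.} For each $\lambda$ with $e_\lambda\ge1$, let $e^\lambda$ be obtained from $e$ by lowering $e_\lambda$ by one. It suffices to prove that for $r'\in\bZ^{k-1}$
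\begin{equation}\label{eq_recursion}
d_e(r',0)=\sum_{\lambda:\,e_\lambda\ge1}(4e_\lambda-1)\,d_{e^\lambda}(r').
\end{equation}
Fix a nonresonant $s'\in\bC^{k-1}$, and a point $z\in J^\circ$ which is a regular value of $\Phi_{r'}$ on every $X_{e^\lambda}(s')$. Consider the solutions of $\Phi_{(r',0)}=z$ on $X_e(s',s_k)$ as $s_k\to0$. By Lemma \ref{lemma_escape} with $h=k-1$, they accumulate only at configurations in which $b_k=a_\lambda$ for some $\lambda$ with $e_\lambda\ge1$. By \eqref{eq_partial}, the remaining data then form a point $q_0\in X_{e^\lambda}(s')$, and $\Phi_{r'}(q_0)=z$.

Near such a configuration, use as coordinates the tuple $q$ obtained by forgetting $p_k$, together with the local parameter $t=y_k$ of $\ol C_f$ above $a_\lambda$. Then $b_k-a_\lambda$ is $t^4$ times a unit. Taking residues in \eqref{eq_partial} shows that $[s_1:\dots:s_{k-1}]$ is holomorphic in $(q,t)$ and equals $\rho_{e^\lambda}(q)$ at $t=0$. It also shows that $s_k/s_1$ is $t^{4e_\lambda-1}$ times a unit. By the implicit function theorem, the conditions $[s_1:\dots:s_{k-1}]=[s']$ and $\Phi_{r'}(q)=z$ determine $q$ as a function of $t$. So for small $s_k\ne0$ there are exactly $4e_\lambda-1$ solutions near this configuration, all simple. This proves \eqref{eq_recursion}.
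\end{proof}

\section{Monodromy and the proof of Theorem \ref{thm_family}}\label{section_monodromy}

Fix $k\ge5$ with $k\equiv1\pmod4$. We take all $e_\lambda$ equal to $(k-1)/4$ and leave the roots unordered. In this section, ``bounded'' and $\ll$ refer to constants depending only on $k$.

\subsection{Generic residues}

\begin{prop}\label{prop_generic}
There are a Zariski open set $\emptyset\ne U\subset\bP^{k-1}$ of nonresonant vectors and an integer $c_0\ge1$ with the following properties. Let $[s]\in U$, let $Y$ be a connected component of $\rho^{-1}[s]\subset\cY$, and let $X$ be its preimage in $\cX$.
\begin{enumerate}
\item For all $r\in\bZ^k$, the map $\Phi_r:X\to J$ has degree $c_0Q(r)$.
\item The surface $X$ is connected. If $r$ is admissible, then $\Phi_r$ maps $\pi_1(X)$ onto $\pi_1(J)$.
\item The $P_j$ extend to a smooth projective compactification $\ol X$ of $X$ with simple normal crossings boundary. The number of boundary curves, their genera and the number of crossing points are bounded. So are the intersection numbers among the boundary curves, the canonical class, a suitable ample class, and the classes $P_j^*\theta$ and $(P_j+P_l)^*\theta$.
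\end{enumerate}
\end{prop}

\begin{proof}
Choose smooth projective compactifications of $\cY$ and $\cX$ with simple normal crossings boundary, such that $\rho$ extends to both and the $P_j$ extend to the second. By generic smoothness and Ehresmann's theorem, these and their boundary strata are locally trivial fibrations over some Zariski open set $U$ of nonresonant vectors. This gives (c). By Lemma \ref{lemma_periods}, we may also assume that $U\subset\rho(\Delta)$.

Since $\rho^{-1}(U)\subset\cY$ is connected, $\pi_1(U)$ permutes the components $Y$ transitively. Intersection numbers are constant in a smooth proper family, so $\Phi_r$ has the same degree on all the surfaces $X$. Now (a) follows from Proposition \ref{prop_degree}. The constant $c_0$ is the degree of $P_1$, so it is an integer.

For (b), let $r$ be admissible. The equivariant map $\Phi_r$ induces a homomorphism $\phi:\pi_1(\cY)\to\Lambda$. Its linear part is the monodromy of the markings, and it restricts to the natural map $\pi_1(\cX)\to\pi_1(J)=\bZ[i]^2$. It suffices to show that $\phi(\pi_1(Y))=\Lambda$.

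We first show that $\phi$ is onto. Its linear part is onto $G$. Any class $w\in\pi_1(J)$ is represented by a loop in $J^\circ$, hence by a loop of marked pairs $(f,p)$. Choose signs $\varepsilon_j=\pm1$ and a small $\epsilon>0$. Let $p_j$ be $\varepsilon_j$ times the image of $p$ under the time $j\epsilon$ flow of the Hamiltonian vector field of $f$. This field is tangent to $C_f$ and nowhere radial, so we obtain a loop in $\cX$. Its image under $\phi$ is $(\sum\varepsilon_jr_j)w$. The integers $\sum\varepsilon_jr_j$ generate an ideal containing $\sum r_j$ and every $2r_j$, which is $\bZ$. So $\phi$ is onto.

The group $\pi_1(\rho^{-1}(U))$ surjects onto $\pi_1(\cY)$, and the image of $\pi_1(Y)$ in it is the kernel of the map to $\pi_1(U)$. Thus $\Lambda':=\phi(\pi_1(Y))$ is a normal subgroup of $\Lambda$ which does not depend on $Y$. By Lemma \ref{lemma_periods}, the fiber of $\rho$ meets $\Delta$ transversally. A small loop around $\Delta$ is a half twist of two roots, so $\Lambda'$ has an element with linear part $S_1$. Taking commutators with translations shows that $\Lambda'$ contains $(S_1-1)(1,0)=(-\zeta-1,1)$, and then also $(S_2-1)(-\zeta-1,1)=(\zeta,-\zeta-1)$. These two vectors form a basis of $\bZ[i]^2$, and $i\in G$, so $\Lambda'\supset\bZ[i]^2$. Since $S_1$ normally generates $G$, we get $\Lambda'=\Lambda$.
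\end{proof}

\subsection{The $B_4$-sets}
Let $r$ be admissible with $[r]\in U$. Take $s=r$, choose a component $Y=Y(r)$, and write $X=X(r)$, $\Phi=\Phi_r$ and $n=c_0Q(r)$. Note that $|r|^4\le Q(r)$. Since $\Phi^*\theta$ is quadratic in $r$, Proposition \ref{prop_generic}(c) gives
\begin{equation}\label{eq_sqrt}
\Phi^*\theta\cdot D\ll\sqrt n\qquad\text{if $D$ is a boundary curve or $D=P_j^*\theta$.}
\end{equation}

By Lemma \ref{lemma_periods} and \eqref{eq_proper}, $X^\circ:=X\cap\Phi^{-1}(J^\circ)$ is a connected $G$-equivariant covering of $J^\circ$ of degree $n$. Let $\widetilde\cC$ be the space of marked monic quartics. The map $u(\cdot,p_\infty):\widetilde\cC\to J^\circ$ is the quotient by the connected group of affine substitutions. Pull $X^\circ$ back to $\widetilde\cC$ and divide by $G$. This gives a covering of $\cC$, that is, a $B_4$-set $\Omega=\Omega(r)$ of size $n$. The kernel of $B_4\to G$ surjects onto $\pi_1(J^\circ)$, and it acts on $\Omega$ by the monodromy of $X^\circ\to J^\circ$.

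By a \emph{ramification curve} we mean an irreducible curve which maps onto a mirror with ramification index greater than $1$.

\begin{lemma}\label{lemma_ramification}\leavevmode
\begin{enumerate}
\item Every ramification curve $R\subset\ol X$ is a boundary curve of bounded ramification index, and $P_j(R)\subset\Phi(R)$ for all $j$.
\item There is a ramification curve over every mirror. A small loop around a mirror moves at least one and at most $O(\sqrt n)$ points of $\Omega$.
\item The braid $\beta$ acts on $\Omega$ as an involution without fixed points.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $\Phi$ is \'etale on $X$, the divisor of $\Phi^*(dw_1\wedge dw_2)$ is an effective canonical divisor supported on the boundary. Its degree against the ample class is bounded, and hence so are its coefficients. By Lemma \ref{lemma_escape}, for each $q\in R$ some mirror contains all the $P_j(q)$. Since $R$ is irreducible, one mirror serves for all $q$. It contains $\Phi(R)$, so it equals $\Phi(R)$.

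(b) We have $n\ge Q(r)>1$. If there were no ramification curve, $X^\circ$ would extend to an \'etale covering of $J$, contrary to Proposition \ref{prop_generic}(b). By $G$-symmetry there is one over every mirror $W$. A loop around $W$ moves $\sum_R e_R\deg(R\to W)$ points, where $R$ runs over the ramification curves above $W$ and $e_R$ is the index. Now use (a) and \eqref{eq_sqrt}.

(c) Up to conjugacy, $\beta$ is the loop $x^4-e^{4\pi it}z^4$, $0\le t\le1$. This loop is traced out by the substitutions $\operatorname{diag}(1,e^{\pi it})$, which fix $p_\infty$. So its lift to $\widetilde\cC$ lies over a single point $w\in J^\circ$. The lift changes the marking by the element $g\in G$ induced by the automorphism $\operatorname{diag}(1,-1)$. Thus $\beta$ acts on $\Omega=\Phi^{-1}(w)$ as $g$ does. By Proposition \ref{prop_uniformization}(a), $g$ has order $2$, and $G$ acts freely on $X$.
\end{proof}

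\begin{remark}\label{remark_12}
The quartics $x^4-z^4$ and $x^4-xz^3$ have automorphisms of orders $4$ and $3$ fixing $p_\infty$. The argument for (c) therefore shows that $12\mid n$.
\end{remark}

The next lemma controls correspondences between our coverings.

\begin{lemma}\label{lemma_gram}
Let $r,r'$ be admissible, with $[r],[r']\in U$ and $Q(r)=Q(r')$. Let $Z$ be a smooth connected projective surface. Let $\pi:Z\to\ol{X(r)}$ and $\pi':Z\to\ol{X(r')}$ be surjective morphisms of degree at most $d$ with $\Phi_r\pi=\Phi_{r'}\pi'$. Then the group of morphisms $Z\to J$ modulo constants carries a positive definite integer-valued quadratic form whose values on all $P_j\pi$ and $P_j\pi'$ are $\ll d^2$.
\end{lemma}

\begin{proof}
Put $D:=\sum_j(P_j\pi)^*\theta+\sum_j(P_j\pi')^*\theta$. This class is nef, and it is big because $P_1$ is generically finite. The function $g\mapsto g^*\theta\cdot D$ is a quadratic form, by the theorem of the cube. If $g$ is not constant, then $g^*\theta$ is nef and not numerically trivial, so $g^*\theta\cdot D>0$ by the Hodge index theorem. The values in question are at most $D^2$.

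Let $\Theta:=(\Phi_r\pi)^*\theta=(\Phi_{r'}\pi')^*\theta$. Then $\Theta^2\ge n$, while $D\cdot\Theta\ll d\sqrt n$ by \eqref{eq_sqrt}. The Hodge index theorem gives $D^2\le(D\cdot\Theta)^2/\Theta^2\ll d^2$.
\end{proof}

\subsection{Primitivity}
Let $B_4^{\mathrm{ev}}$ be the subgroup of braids of even length. It is the only subgroup of index $2$ in $B_4$. It contains the kernel of $B_4\to G$, because every $\sigma_j$ has determinant $-\zeta$.

\begin{prop}\label{prop_primitive}
There is a finite set of hyperplanes in $\bR^k$ such that, if $r$ lies on none of them, then $B_4^{\mathrm{ev}}$ acts primitively on $\Omega(r)$.
\end{prop}

\begin{proof}
The action is transitive, since $X^\circ$ is connected. Suppose it has blocks of size $d$ with $1<d<n$. They give an intermediate covering $X^\circ\to V^\circ\to J^\circ$ with $\deg(X^\circ/V^\circ)=d$. Let $\varpi:V\to J$ be the normalization of $J$ in $V^\circ$, and let $\psi:\ol X\to V$ be the induced morphism.

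\emph{Step 1. The map $\varpi$ is ramified over at least two mirrors.} It is ramified over some mirror, by Proposition \ref{prop_generic}(b). The set of such mirrors is stable under the image of $B_4^{\mathrm{ev}}$ in $G$. This image is normal, and it contains $S_2^2$, which moves $\{w_1=0\}$. So it stabilizes no mirror.

\emph{Step 2. Some point of $V$ lies on ramification curves over two different mirrors.} Suppose not. By purity of the branch locus, $\varpi$ is then locally of the form $(z_1,z_2)\mapsto(z_1^m,z_2)$. So $V$ is smooth, and each ramification curve is a connected component of the preimage of its mirror. Take ramification curves $T_1,T_2$ over distinct mirrors $W_1,W_2$. They are disjoint, and $T_1^2=T_2^2=0$ because $W_1^2=W_2^2=0$. By the Hodge index theorem they are numerically proportional. This contradicts $T_1\cdot\varpi^*W_1=0<T_2\cdot\varpi^*W_1$.

\emph{Step 3. The number $d$ is bounded.} Let $v\in T_1\cap T_2$, where $T_1,T_2$ are ramification curves over distinct mirrors $W_1,W_2$. Let $\tilde v$ be a point above $v$ on the normalization $\widetilde T_1$. We have
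\[
d=\sum_R e(R/T_1)\deg(R\to\widetilde T_1),
\]
where $R$ runs over the curves of $\ol X$ mapping onto $T_1$, and $e(R/T_1)$ is the ramification index of $\psi$ along $R$. These are ramification curves of $\Phi$, so their number and their indices are bounded. It remains to bound $\deg(R\to\widetilde T_1)$.

We claim that every $q\in R$ above $\tilde v$ is a crossing point of the boundary. Curves contracted by $\psi$ lie in the boundary, so this is clear if one of them passes through $q$. Otherwise $\psi$ is finite at $q$, and some curve through $q$ maps onto $T_2$. That curve is a ramification curve of $\Phi$ different from $R$, which proves the claim.

So there are boundedly many such $q$. The local degree of $R\to\widetilde T_1$ at $q$ is at most that of $R\to W_1$. As $W_1$ is an elliptic curve, this is at most $2g(R)-1$ by the Riemann--Hurwitz formula. Hence $d$ is bounded.

\emph{Step 4.} Let $Z^\circ$ be a component of $X^\circ\times_{V^\circ}X^\circ$ other than the diagonal. Let $Z$ be a smooth projective model on which the two projections $\pi,\pi'$ to $\ol X$ are defined. The maps $g_j:=P_j\pi-P_j\pi'$ satisfy $\sum r_jg_j=0$. By Step 3 and Lemma \ref{lemma_gram}, their Gram matrix belongs to a finite set independent of $r$, and $r$ lies in its kernel. For each nonzero matrix in this set, exclude a hyperplane containing its kernel. Then the Gram matrix is zero, so each $g_j$ is a constant.

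Since $(P_1,\dots,P_k)$ is injective, $Z^\circ$ is the graph of a deck transformation $t$ of $X^\circ\to J^\circ$, and $P_jt=P_j-g_j$. For each mirror $W$, the map $t$ permutes the ramification curves over $W$. By Lemma \ref{lemma_ramification}, such curves exist and $P_j$ maps each of them into $W$. So $g_j\in W$ for every $W$, and thus $g_j=0$. Then $t$ is the identity, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm_family}}\label{ss_proof_family}
The variety $\cY$ has real points, for instance with $f=x^4+z^4$, and $\rho$ is a submersion defined over $\bR$. So there is a nonempty open cone $\cK\subset\bR^k$ which maps into $\rho(\cY(\bR))\cap U$ and avoids the hyperplanes of Proposition \ref{prop_primitive}. For admissible $r\in\cK$, choose $Y(r)$ to contain a real point. Then $Y(r)$ is stable under complex conjugation. We check the hypotheses of Lemma \ref{lemma_reduction} for large $n$.

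\emph{The image $\Gamma$ of $B_4$ contains $A_n$.} We use \cite[Theorem 2]{LS91}. It states that if a primitive group $\Gamma$ of degree $n$ has a nontrivial element moving fewer than $n/3$ points, then $A_m^\ell\le\Gamma\le S_m\wr S_\ell$ for some $m\ge5$, acting on $\ell$-tuples of $j$-subsets of an $m$-set, where $1\le j\le m/2$ and $n=\binom mj^\ell$. By Lemma \ref{lemma_ramification}(b) and Proposition \ref{prop_primitive}, this applies when $n$ is large.

A nontrivial element of $S_m$ moves at least $2\binom{m-2}{j-1}\ge\frac2m\binom mj$ of the $j$-subsets. An element of $S_m\wr S_\ell$ outside $S_m^\ell$ fixes at most $n/m$ points. So every nontrivial element of $\Gamma$ moves at least $2n/m$ points. Lemma \ref{lemma_ramification}(b) gives $n\ll m^2$, and hence $j\ell\le2$ for large $n$. If $\ell=2$, then $B_4^{\mathrm{ev}}$ preserves both factors and is imprimitive, contrary to Proposition \ref{prop_primitive}. If $j=2$, then every involution of $S_m$ fixes a $2$-subset, contrary to Lemma \ref{lemma_ramification}(c). So $j=\ell=1$ and $\Gamma\ge A_n$.

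\emph{The remaining hypotheses.} The braid $\beta$ acts nontrivially by Lemma \ref{lemma_ramification}(c). To treat $\iota$, consider the covering of $\cC$ which defines $\Omega$. A point of its fiber over $f_0\in\cC$ consists of a tuple $(f,p_1,\dots,p_k)\in Y(r)$ and an isomorphism $J_f\to J_{f_0}$. The isomorphism must be induced by transport along a path in $\cS$, and must take $\sum r_ju(f,p_j)$ to $u(f_0,p_\infty)$.

Complex conjugation gives group isomorphisms $J_f\to J_{\bar f}$, sending $\varphi$ to the homomorphism $\bar\delta\mapsto-\ol{\varphi(\delta)}$. They are compatible with transport, and they take $u(f,p)$ to $u(\bar f,\bar p)$. Since $Y(r)$ is stable under conjugation, complex conjugation on $\cC$ lifts to the covering. At a base point with real roots it induces $\iota$ on $\pi_1(\cC)$. So $\Omega$ is isomorphic to its twist by $\iota$.

Lemma \ref{lemma_reduction} now yields a characteristic subgroup $N_r$ with $F/N_r\cong A_n$.

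\emph{The fibers of $r\mapsto N_r$.} Fix $r$ and suppose that $N_{r'}=N_r$. Then $\Omega(r')\cong\Omega(r)$, so the two coverings of $J^\circ$ are isomorphic, and Lemma \ref{lemma_gram} applies with $d=1$. The Gram matrix of the $2k$ maps $P_j\pi$, $P_j\pi'$ lies in a fixed finite set, and it annihilates $(r,-r')$. If $r'$ and $r''$ give the same matrix, then this matrix annihilates $(0,r'-r'')$. So $\Phi_{r'-r''}$ is constant on $X(r')$. By Proposition \ref{prop_generic}(a), $Q(r'-r'')=0$, that is, $r'=r''$. Hence there are boundedly many $r'$. \qed

\section{Proof of Theorem \ref{thm_main}}\label{section_birch}

It remains to find values of $Q$ at admissible points of $\cK$. Write $\Sigma:=\sum r_j^2$, so that
\[
\partial Q/\partial r_j=4r_j(2\Sigma-r_j^2).
\]
At a complex critical point with $h$ nonzero coordinates, each of these satisfies $r_j^2=2\Sigma$. Then $\Sigma=2h\Sigma$, so $\Sigma=0$ and $r=0$. Thus $Q$ is a nonsingular quartic form.

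\begin{prop}\label{prop_values}
Let $k\ge49$ and let $\cK\subset\bR^k$ be a nonempty open cone. There is an odd integer $c_1$ such that, for every large odd multiple $m$ of $c_1$, the equation $Q(r)=m$ has $\gg m^{k/4-1}$ admissible solutions $r\in\cK$.
\end{prop}

\begin{proof}
Choose a small box $\mathcal B\subset\cK$ centered at a point where $Q=1$. Let $\mathcal N(m)$ be the number of $r\in\bZ^k\cap m^{1/4}\mathcal B$ with $Q(r)=m$. Birch's theorem \cite[Theorem 1]{Bir62} applies to nonsingular quartic forms in more than $48$ variables, uniformly in the number represented. It gives
\[
\mathcal N(m)=\Big(I\prod_p\chi_p(m)+o(1)\Big)m^{k/4-1}.
\]
Here $I>0$ is the singular integral, and $\chi_p(m)$ is the density of solutions in $\bZ_p^k$. His bounds for the complete exponential sums give $\chi_p(m)=1+O(p^{-1-\delta})$ for some $\delta>0$, uniformly in $m$.

The number of solutions with $\gcd(r_j)=1$ is $\sum_{d^4\mid m}\mu(d)\mathcal N(m/d^4)$. For $p\nmid d$ we have $\chi_p(m/d^4)=\chi_p(m)$, and the series $\sum d^{4-k}$ converges. So this number is
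\[
\Big(I\prod_p\chi_p^*(m)+o(1)\Big)m^{k/4-1},\qquad\chi^*_p(m):=\chi_p(m)-p^{4-k}\chi_p(m/p^4),
\]
where the last term is omitted if $p^4\nmid m$. The factor $\chi_p^*(m)$ is the density of primitive solutions in $\bZ_p^k$.

Choose $p_0$ such that $\prod_{p>p_0}\chi^*_p(m)\ge\frac12$ for all $m$. Let $c_1$ be the product of the odd primes up to $p_0$. The primitive vectors in $\bZ_p^k$ form a compact set on which $Q$ has no critical point. So $\chi_p^*$ is a locally constant function on $\bZ_p$, positive wherever a primitive solution exists. To bound the product from below, it therefore suffices to find primitive solutions for all $m\in p\bZ_p$ with $p$ odd, and for all $m\in\bZ_2^\times$.

Let $p$ be odd. By the Chevalley--Warning theorem, the congruences $\sum r_j^2\equiv\sum r_j^4\equiv0\pmod p$ have a nonzero solution. At this solution $Q\equiv0$, and some $\partial Q/\partial r_j\equiv-4r_j^3$ is nonzero. Hensel's lemma lifts it to a solution of $Q=m$ for every $m\in p\bZ_p$.

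Let $m\in\bZ_2^\times$. Choose an odd $h$ with $1\le h\le15$ and $h\equiv2-m\pmod{16}$. Take $r_2=\dots=r_h=1$, $r_j=0$ for $j>h$, and $r_1^2=t$. Then $Q=2(t+h-1)^2-t^2-(h-1)$. At $t=1$ this polynomial has the value $2h^2-h\equiv m\pmod{16}$, and its derivative $4h-2$ has valuation $1$. Hensel's lemma gives a solution $t\equiv1\pmod 8$ of $Q=m$, and this $t$ is a square in $\bZ_2$.

Finally, $Q(r)\equiv\sum r_j\pmod2$. So for odd $m$, every solution with $\gcd(r_j)=1$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Choose $k\ge49$ with $k\equiv1\pmod4$ and $k/4-1>K$. Take $c_0$ and $\cK$ from Theorem \ref{thm_family}, and $c_1$ from Proposition \ref{prop_values}. For every large odd multiple $n$ of $c_0c_1$, we obtain $\gg n^{k/4-1}$ characteristic subgroups of $F_2$ with quotient $A_n$. This number exceeds $n^K$ once $n$ is large. So any sufficiently large odd multiple $c$ of $c_0c_1$ has the required property.
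\end{proof}

\end{document}
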